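\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PMF}{\operatorname{PMF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\xb}{\overline{x}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Uniform asymptotics of minimizers for a second order regularization of the Perona-Malik functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the minimizers of the one-dimensional singularly perturbed Perona-Malik functional by a single asymptotic formula for their derivative. The formula holds at every point of the interval and for every bounded forcing term. It shows that every jump has a cubic profile, with an optimal logarithmic error, and that all corners have the same shape.

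For a $C^1$ forcing term with nonzero slope, Gobbino and Picenni proved that the horizontal parts converge up to subsequences to cubic polynomials with an undetermined coefficient. We compute this coefficient and prove that the whole family converges in $C^3$. When the slope is H\"older continuous we also compute the first correction.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 35B25, 34E15.
\end{abstract}


\section{Introduction}

In this paper we study the minimizers in $H^2((0,1))$ of the functional
\begin{equation}
\PMF_\ep(u):=\int_0^1\left\{\ep^{10}|\log\ep|^2u''(x)^2+\log\left(1+u'(x)^2\right)+\beta(u(x)-f(x))^2\right\}dx
\label{defn:PMF}
\end{equation}
as $\ep\to0^+$. The logarithmic term is the non-convex energy behind the diffusion of Perona and Malik~\cite{PM}. The first term corresponds to De Giorgi's fourth order regularization of that diffusion (see~\cite{DG,BF,CFP}). The last term, where $\beta>0$ is fixed, keeps $u$ close to the \emph{forcing term} $f$. Throughout the paper we write
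\[
L:=|\log\ep|,\qquad \omega:=\ep L^{1/2},\qquad \delta:=\ep^5L=\omega^5L^{-3/2},\qquad \phi(p):=\log(1+p^2),
\]
so that the coefficient of $u''(x)^2$ is $\delta^2$.

\paragraph{\textmd{\textit{Previous analysis}}}

For $f\in C^1([0,1])$, Gobbino and Picenni~\cite{GP1} proved that minimizers look like staircases with steps of size $\omega$ near every interior point $x_0$ with $f'(x_0)\neq0$. In~\cite{GP2} they resolved the two parts of a step. The rescaled vertical part converges in $H^2\loc$ to an explicit cubic connection. The rescaled horizontal part is relatively compact in $C^1$ away from the corners, and its limit points have the form
\[
\zeta_0\,y-\frac{\beta}{6}f'(x_0)\,y^3 .
\]
The value of $\zeta_0$ was left open. In~\cite[Remark~3.4]{GP2} it is suggested that $\zeta_0$ probably depends on higher derivatives of $f$, and possibly on the subsequence. The behavior at the corners, and where $f'$ vanishes, was also left open in~\cite[Remark~3.5]{GP2}. To our knowledge these questions have not been answered since. The recent papers~\cite{BrF} and~\cite{CFP} deal, respectively, with Gamma-limits for perturbations of any order and with the gradient flow.

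\paragraph{\textmd{\textit{Main contribution of this paper}}}

We answer these questions by describing a minimizer at all scales at once.
\begin{itemize}
\item For every \emph{bounded} $f$ we prove an asymptotic formula for $u'(x)$ that is uniform in $x\in[0,1]$ (Theorem~\ref{thm:uniform}). No regularity or non-degeneracy of $f$ is needed. Every jump has height at least of order $\omega^{5/3}$, and this order is optimal (Proposition~\ref{prop:optimal}).

\item In the same generality, every jump is a cubic connection up to an error $O(1/L)$ in $W^{2,q}$, for all $q<\infty$. This rate is optimal, and we identify the leading error for small jumps. The corners live at the scale $\delta$ and have a universal profile (Theorem~\ref{thm:vertical}).

\item In the setting of~\cite{GP2}, the whole family of horizontal parts converges in $C^3$, and
\[
\zeta_0=5\left(\frac{2\beta}{27f'(x_0)}\right)^{1/5}.
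\]
Thus $\zeta_0$ depends neither on $f''$ nor on a subsequence. When $f'$ is H\"older continuous we also find the correction of order $1/L$ (Theorem~\ref{thm:horizontal}).
\end{itemize}

\paragraph{\textmd{\textit{Brief heuristic explanation}}}

The different regimes communicate through the \emph{flux} $\sigma=\phi'(u')-2\delta^2u'''$. Since $\sigma'=2\beta(u-f)$, the flux is almost constant across a jump and its two corners. There $u'$ follows a homoclinic orbit of the equation $2\delta^2p''=\phi'(p)-\sigma$. The top of this orbit is the derivative of the vertical cubic, its tails are the corners, and its rest point $p\sim\sigma/2$ is the slope with which the horizontal part starts. The height $J$ of the jump determines the orbit, and hence $\sigma$. This provides the boundary condition that determines $\zeta_0$.

The resulting law $|\sigma|\propto|J|^{-1/2}$ is what one expects by differentiating the jump energy $|J|^{1/2}$ in the Gamma-limits of~\cite{ABG,BF}. The height $\omega^{5/3}$ is the one for which this energy is comparable with the Dirichlet integral, as in the scaling of~\cite{BrF}. The use of first integrals for one-dimensional singular perturbations is classical (see~\cite{CGS,Muller}). The observation that a sign of the flux makes the positive or negative part of $u'$ convex appears in the proof of~\cite[Lemma~3.1]{CFP}. The main work here is to show that every excursion of $u'$ is an isolated, nearly homoclinic orbit, when $f$ is only known to be bounded.

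\paragraph{\textmd{\textit{Structure of the paper}}}

We recall the results of~\cite{GP1,GP2} in Section~\ref{sec:previous} and state ours in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains a priori estimates. The results for bounded forcing terms are proved in Section~\ref{sec:vertical}, and those on the horizontal cubic in Section~\ref{sec:horizontal}.


\section{Previous results -- Staircases and cubic profiles}\label{sec:previous}

Minimizers of (\ref{defn:PMF}) exist for every $f\in L^2((0,1))$ by the direct method. In this section $f\in C^1([0,1])$, $\{u_\ep\}$ is a family of minimizers, and $x_\ep\to x_0\in(0,1)$. We assume that $M:=f'(x_0)>0$. The case $M<0$ follows by changing the signs of $u_\ep$ and $f$.

\paragraph{\textmd{\textit{Blow-ups and staircases}}}

Following~\cite{GP1}, we set
\[
w_\ep(y):=\frac{u_\ep(x_\ep+\omega y)-f(x_\ep)}{\omega},\qquad v_\ep(y):=w_\ep(y)-w_\ep(0),
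\]
and
\begin{equation}
H:=\left(\frac{24}{\beta^2M^3}\right)^{1/5},\qquad V:=MH,\qquad S_{H,V}(y):=2V\left\lfloor\frac{y+H}{2H}\right\rfloor .
\label{defn:HV}
\end{equation}
\emph{Locally strict convergence} means convergence in $L^1$, together with convergence of the total variations, on every bounded interval whose endpoints are not jump points of the limit. It implies local uniform bounds, and uniform convergence on compact sets that contain no jump point.

The following is the only external result used in our proofs.

\begin{thmbibl}[{Staircasing, \cite[Theorem~2.9]{GP1}}]\label{thm:A}
In the setting above, every sequence $\ep_n\to0^+$ has a subsequence along which $w_\ep(y)$ converges locally strictly to $S_{H,V}(y-H\tau_0)+V\tau_0$, for some $\tau_0\in[-1,1]$.
\end{thmbibl}

\paragraph{\textmd{\textit{Cubic profiles}}}

The normalized cubic connection is the function
\[
U_0(t):=\frac{3t-t^3}{2}\quad\text{if }|t|\leq1,\qquad\qquad U_0(t):=\sgn(t)\quad\text{if }|t|>1.
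\]

\begin{thmbibl}[{Cubic profiles, \cite[Theorems~3.2 and~3.3]{GP2}}]\label{thm:B}
In the setting above, the following hold.
\begin{enumerate}
\item[(1)] If $v_\ep(y)\to S_{H,V}(y-H)+V$ locally strictly, then $v_\ep(\ep^2y)\to VU_0(y/\Lambda)$ in $H^2\loc(\re)$, where $\Lambda:=(3V/2)^{1/2}$.
\item[(2)] If $v_\ep\to S_{H,V}$ locally strictly, then $\{v_\ep/\omega^2\}$ is relatively compact in $C^1\loc((-H,H))$, and each limit point equals $\zeta_0y-\beta My^3/6$ for some $\zeta_0\in\re$.
\end{enumerate}
\end{thmbibl}


\section{Statement of main results -- Uniform analysis}\label{sec:main}

We locate the jumps directly on a minimizer, without passing to a blow-up.

\begin{defn}[Flux, transitions, plateaus]
Let $u$ be a minimizer of (\ref{defn:PMF}). Its \emph{flux} is
\[
\sigma(x):=2\beta\int_0^x(u(y)-f(y))\,dy .
\]
The connected components of $\{x\in[0,1]:|u'(x)|>1\}$ are the \emph{transitions}, and those of the complement are the \emph{plateaus}. A transition with endpoints $a<b$ has \emph{length} $\ell:=b-a$ and \emph{height} $J:=u(b)-u(a)$. We set
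\[
d(x):=\begin{cases}
(x-a)(b-x)/(b-a) & \text{if $x$ is in a transition with endpoints $a<b$},\\
-\operatorname{dist}(x,\{|u'|>1\}) & \text{if $x$ is in a plateau},
\end{cases}
\]
and we let $\iota(x)\in\{-1,1\}$ be the sign of the height of a transition nearest to $x$.
\end{defn}

\begin{defn}[Corner profile]
The \emph{corner profile} is the solution $Q:\re\to(0,+\infty)$ of
\[
Q'=\sqrt{\log(1+Q^2)},\qquad Q(0)=1 .
\]
\end{defn}

Our first result is the uniform formula. If there are no transitions, the term containing $Q$ is understood to be zero.

\begin{thm}[Uniform description of minimizers]\label{thm:uniform}
Let $\beta$ and $K$ be positive. There exist positive constants $\ep_0$, $c$, $C$ such that the following statements hold for every $\ep\in(0,\ep_0)$, every $f$ with $\|f\|_{L^\infty}\leq K$, and every minimizer $u$ of (\ref{defn:PMF}). All constants, including the implicit ones, depend only on $\beta$ and $K$.
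\begin{enumerate}
\item[(1)] \emph{(Universal bounds).} We have $|\sigma|\leq C\omega^{5/3}$ in $[0,1]$. Every transition satisfies $|J|\geq c\,\omega^{5/3}$, and has distance at least $c\,\omega^{5/2}$ from the other transitions and from $\{0,1\}$.

\item[(2)] \emph{(Jump laws).} For every transition $(a,b)$ and every $x\in[a,b]$, with $\lambda:=\log\left(|J|/(\ep^4\omega)\right)$, we have
\[
\ell=\frac{\sqrt{6\delta|J|}}{\lambda^{1/4}}\left(1+O(1/L)\right),
\qquad
\sigma(x)=\sgn(J)\,\lambda^{3/4}\sqrt{\frac{8\delta}{3|J|}}\left(1+O(1/L)\right).
\]

\item[(3)] \emph{(Uniform formula).} For every $x\in[0,1]$ we have
\begin{equation}
u'(x)=\frac{\sigma(x)}{2}+\iota(x)\left(1+O(1/L)\right)Q\left(\frac{d(x)}{\delta}\right)+O(\omega^5).
\label{th:formula}
\end{equation}
\end{enumerate}
\end{thm}

The second result concerns the shape of a transition $(a,b)$, which we normalize as
\[
U(t):=\frac{1}{J}\left[2u\left(\frac{a+b}{2}+\frac{\ell}{2}\,t\right)-u(a)-u(b)\right].
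\]
We also need the continuous function
\[
g(t):=2(1+t)\log\frac{1+t}{2}+2(1-t)\log\frac{1-t}{2},\qquad t\in[-1,1].
\]

\begin{thm}[Vertical parts and corners]\label{thm:vertical}
In the setting of Theorem~\ref{thm:uniform} the following hold. In (2) and (3) the forcing term may vary along the sequence.
\begin{enumerate}
\item[(1)] \emph{(Cubic profile).} Let $R>1$ and $1\leq q<\infty$. If $\ep$ is small enough, then every transition satisfies
\[
\|U-U_0\|_{W^{2,q}((-R,R))}\leq C/L .
\]
Here $C$ and the smallness of $\ep$ depend only on $\beta$, $K$, $R$, $q$.

\item[(2)] \emph{(Leading error).} Along any sequence of transitions with $\ep\to0^+$ and $J\to0$,
\[
\lambda\left(U'(t)-U_0'(t)\right)\to\frac32\,g(t)+\frac92\,(1-t^2)\qquad\text{uniformly in }[-1,1].
\]

\item[(3)] \emph{(Corners).} Along any sequence of transitions with $\ep\to0^+$, the functions $\sgn(J)\,u'(a+\delta t)$ and $\sgn(J)\,u'(b-\delta t)$ converge to $Q(t)$ in $C^2\loc(\re)$.
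\end{enumerate}
\end{thm}

The proof shows that $\lambda$ is always comparable to $L$, so that (2) implies that the rate in (1) is optimal. In the setting of Theorem~\ref{thm:B} we have $J\sim2V\omega$ and $\ell\sim2\Lambda\ep^2\omega$ (Lemma~\ref{lemma:steps}), and we recover its first statement.

For the horizontal parts we set
\[
\zeta(M):=5\left(\frac{2\beta}{27M}\right)^{1/5}=\frac56\,\beta MH^2 .
\]

\begin{thm}[Horizontal parts]\label{thm:horizontal}
In the setting of Section~\ref{sec:previous}, assume that $v_\ep\to S_{H,V}$ locally strictly.
\begin{enumerate}
\item[(1)] \emph{(The limit cubic).} The whole family satisfies
\[
\frac{v_\ep(y)}{\omega^2}\to\zeta(M)\,y-\frac{\beta M}{6}\,y^3\qquad\text{in }C^3\loc((-H,H)).
\]

\item[(2)] \emph{(Across the corners).} Let $Z$ be the $2H$-periodic function equal to $\zeta(M)-\beta My^2/2$ in $[-H,H]$. Then, uniformly for $y$ in bounded subsets of $\re$,
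\[
u_\ep'(x_\ep+\omega y)=(1+o(1))\left[\omega^2Z(y)+Q\left(\frac{d(x_\ep+\omega y)}{\delta}\right)\right].
\]

\item[(3)] \emph{(First correction).} Assume also that $f'$ is H\"older continuous near $x_0$ and that $u_\ep(x_\ep)=f(x_\ep)$. Then, with $M_\ep:=f'(x_\ep)$,
\[
\frac{v_\ep(y)}{\omega^2}=\zeta(M_\ep)\left(1+\frac{3\log(24V)-12}{20L}\right)y-\frac{\beta M_\ep}{6}\,y^3+o\left(\frac1L\right)
\]
in $C^1\loc((-H,H))$.
\end{enumerate}
\end{thm}

The condition $u_\ep(x_\ep)=f(x_\ep)$ only fixes the center, and can always be achieved by moving $x_\ep$ by $o(\omega)$.

\begin{rmk}[Monotonicity]
The minimum of $Z$ is $2\zeta(M)/5>0$. By Theorem~\ref{thm:A}, along a subsequence any family of centers can be moved by $O(\omega)$ so that $v_\ep\to S_{H,V}$. Hence (2) implies that $u_\ep'f'>0$ on any given compact subset of $\{x\in(0,1):f'(x)\neq0\}$, when $\ep$ is small.
\end{rmk}

\begin{rmk}[Degenerate or rough forcing terms]
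At distance at least $10\delta L$ from the transitions, (\ref{th:formula}) reads $u'=\sigma/2+O(\omega^5)$. This is an integrated form of the linear equation $u''=\beta(u-f)$, and the jump laws give its boundary data. It replaces the horizontal cubic when $f$ is only bounded, or near a point where $f'$ vanishes. Since $\zeta(M)\to+\infty$ as $M\to0^+$, in this generality the slopes are no longer $O(\omega^2)$, but only $O(\omega^{5/3})$. We do not determine the positions of the transitions for such forcing terms.
\end{rmk}

Finally, the exponent $5/3$ cannot be improved, even for fixed polynomial forcing terms.

\begin{prop}[Optimality of the universal bounds]\label{prop:optimal}
For every integer $k\geq1$ there exist $A$ and $C$, depending only on $\beta$ and $k$, such that the following hold for small $\ep$.
\begin{itemize}
\item If $f(x)=x^k$, every minimizer has a transition with $|J|\leq C\omega^{5k/(3k+3)}$.
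\item If $f(x)=4A\omega^{5/3}x$, every minimizer has a transition with $|J|\leq C\omega^{5/3}$.
\end{itemize}
\end{prop}

By the jump laws, $|\sigma|$ is of order $\omega^{5/2}|J|^{-1/2}$ on a transition. Therefore these examples show that the bound on the flux is optimal as well.


\section{Technical preliminaries}\label{sec:prelim}

In this section and in the next one, $u$ is a minimizer, $\|f\|_{L^\infty}\leq K$, and $\ep$ is small. The positive constants $c$ and $C$ may change from line to line and, unless otherwise stated, depend only on $\beta$ and $K$. We set $p:=u'$ and $\Sigma:=\omega^{5/3}$, and we write
\[
X\simeq Y\quad\text{for}\quad X=Y(1+O(1/L)),\qquad\qquad X\doteq Y\quad\text{for}\quad X=Y(1+o(1/L)).
\]

\subsection{Estimates for minimizers and their flux}

The first variation of (\ref{defn:PMF}) along constants gives $\sigma(1)=0$. After an integration by parts in the fidelity term, general variations show that $p\in C^2([0,1])$ and
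\begin{equation}
2\delta^2p''=\phi'(p)-\sigma,\qquad\qquad p'(0)=p'(1)=\sigma(0)=\sigma(1)=0 .
\label{eq:EL}
\end{equation}
As a consequence,
\begin{equation}
E:=\phi(p)-\sigma p-\delta^2(p')^2\qquad\text{satisfies}\qquad E'=-\sigma'p\quad\text{a.e.}
\label{eq:E}
\end{equation}
We use freely the two symmetries of the problem, namely $(u,f)\mapsto(-u,-f)$ and $x\mapsto1-x$.

Truncation arguments are not available for a second order functional. The next lemma is a substitute for them.

\begin{lemma}[Uniform bound]\label{lemma:sup}
We have $|u|\leq5K$ in $[0,1]$.
\end{lemma}

\begin{proof}
Assume that $m:=\max|u|>5K$. By the symmetries and the boundary conditions, we can assume that there is $x_1\in[0,1)$ with
\[
u(x_1)=m,\qquad p(x_1)\leq0,\qquad p'(x_1)\leq0,\qquad\sigma(x_1)\geq0 .
\]
Since $\sigma$ is strictly increasing near $x_1$ and $\sigma(1)=0$, there is a first zero $x_1+T$ of $\sigma$ after $x_1$. Let $p_+$ be the positive part of $p$. In $[x_1,x_1+T]$ we have $\delta^2p''\leq p_+$, so that $p_+=0$ by Gronwall's lemma. Hence $2\delta^2p''\leq-\sigma\leq0$, and $u$ is concave in this interval. It follows that $u(x_1+t)\geq m-2mt/T$ for $t\in[0,T]$, and by integrating twice
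\[
-2\delta^2p'(x_1+T)\geq\int_{x_1}^{x_1+T}\sigma\,dx\geq\beta T^2\left(\frac m3-K\right)>0 .
\]

Let $x_1+T+S$ be the next zero of $p'$, which exists because $p'(1)=0$. Up to this point $u$ is still concave and $p\leq0$. Thus $2\delta^2p''(x)\leq|\sigma(x)|\leq2\beta(m+K)(x-x_1-T)$ after $x_1+T$. This gives $(m+K)S^2\geq(m/3-K)T^2$, and hence $S\geq T/3$.

Since $\sigma(x_1+T)\leq\sigma(x_1)$, the mean of $u$ in $[x_1,x_1+T]$ is at most $K$. By concavity we get first $m-u(x_1+T)\geq2(m-K)$, and then
\[
m-u(x_1+4T/3)\geq\frac83(m-K)>2m ,
\]
which contradicts the definition of $m$.
\end{proof}

In particular, for every interval $I\subseteq[0,1]$,
\begin{equation}
\|\sigma'\|_{L^\infty}\leq B:=12\beta K,\qquad\qquad\left|\int_Ip\,dx\right|\leq10K .
\label{est:basic}
\end{equation}

\begin{lemma}[Bounds for the flux and for $E$]\label{lemma:flux}
We have $|\sigma|\leq C\Sigma$ and $E\leq C$ in $[0,1]$.
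\end{lemma}

\begin{proof}
The idea is to add a jump of height $\Sigma$ to $u$. Let $\chi_r$ be a standard mollifier supported in $[-r,r]$. We choose $r:=\Sigma^2/L$, so that $r^3=\delta^2$. For $x\in[r,1-r]$ we set $\eta(y):=\pm\Sigma\int_0^y\chi_r(x-t)\,dt$. Subtracting the vanishing first variation from $\PMF_\ep(u+\eta)-\PMF_\ep(u)\geq0$, we obtain
\[
\int_0^1\phi'(p)\eta'\,dy\leq\int_0^1\left\{\delta^2(\eta'')^2+\phi(p+\eta')-\phi(p)+\beta\eta^2\right\}dy .
\]
Since $\phi(p+q)-\phi(p)\leq2\log(1+|q|)$, the right-hand side is at most $C(\delta^2\Sigma^2r^{-3}+rL+\Sigma^2)\leq C\Sigma^2$. Therefore $|\phi'(p)*\chi_r|\leq C\Sigma$ in $[r,1-r]$.

Now we convolve (\ref{eq:EL}) with $\chi_r*\chi_\Sigma$, and we move three derivatives from $u$ to $\chi_\Sigma$. By Lemma~\ref{lemma:sup},
\[
|\sigma*\chi_r*\chi_\Sigma|\leq C\Sigma+C\delta^2\Sigma^{-3}\leq C\Sigma\qquad\text{in }[2\Sigma,1-2\Sigma].
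\]
Since $\sigma$ is $B$-Lipschitz, the first bound follows in the whole of $[0,1]$.

Given $x$, let $x'$ be a nearest point where $|p|\leq10K$, which exists by (\ref{est:basic}). Then $E(x')\leq C$, and $p$ has constant sign between $x$ and $x'$. By (\ref{eq:E}) and (\ref{est:basic}) we conclude that $E(x)\leq E(x')+10BK$.
\end{proof}

\subsection{Estimates for the corner profile}

The function $\psi(p):=\sgn(p)\sqrt{\phi(p)}$ is smooth and odd. It satisfies $\psi'>0$, $\psi'(0)=1$, $2\psi\psi'=\phi'$, and $\frac45|p|\leq|\psi(p)|\leq|p|$ for $|p|\leq1$. Since $Q'=\psi(Q)$ and $1/\psi(q)-1/q$ is bounded in $(0,1]$, we have
\begin{equation}
e^{-t}\leq Q(-t)\leq Ce^{-t}\qquad\forall t\geq0 .
\label{est:Q-}
\end{equation}

For $0<q\leq p$ we have $0\leq\phi(p)-\phi(q)\leq2\log(p/q)$. For $1\leq q\leq p$ this implies
\begin{equation}
\frac{\phi(p)}{\phi(q)}\leq C\left(1+\log\frac pq\right),\qquad
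\left(\frac{\phi(q)}{\phi(p)}\right)^{\pm1/2}=1+O\left(\frac{(1+\log(p/q))^2}{\phi(p)}\right).
\label{est:phi}
\end{equation}
Every power of $\log y$ is integrable in $(0,1)$ with weight $(1-y)^{-1/2}$. Therefore, for $1\leq p\leq P\leq+\infty$ with $p$ finite,
\begin{equation}
\int_1^p\frac{dq}{\sqrt{\phi(q)(1-q/P)}}=\frac{2}{1+\sqrt{1-p/P}}\cdot\frac{p}{\sqrt{\phi(p)}}\left(1+O\left(\frac1{\phi(p)}\right)\right).
\label{est:time}
\end{equation}
When $P=+\infty$ the left-hand side is $Q^{-1}(p)$, and thus
\begin{equation}
Q^{-1}(p)\leq\frac{Cp}{\sqrt{\phi(p)}}\quad\forall p\geq1,\qquad\text{that is,}\qquad tQ'(t)\leq CQ(t)\quad\forall t\geq0 .
\label{est:Q+}
\end{equation}


\section{Vertical regions and corners -- Proof of Theorems~\ref{thm:uniform} and~\ref{thm:vertical}}\label{sec:vertical}

A \emph{peak} is a local maximum point $\xb\in[0,1]$ of $|p|$ with $|p(\xb)|\geq1$. To a peak we associate the numbers
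\[
P:=|p(\xb)|,\qquad\Phi:=\phi(P),\qquad s:=\sgn(p(\xb))\,\sigma(\xb),\qquad W:=\delta P\sqrt\Phi .
\]
We first describe $p$ near one peak, then we show that peaks are far apart, and finally we describe $p$ between them.

\subsection{Structure of a single peak}

\begin{lemma}\label{lemma:peak}
There is a constant $p_0\geq2$ with the following properties. Every peak satisfies
\begin{equation}
P\geq c/\Sigma,\qquad3L\leq\Phi\leq7L,\qquad sP=\Phi+O(1).
\label{est:peak}
\end{equation}
The component $I$ of $\{|p|>p_0\}$ that contains $\xb$, which we call the \emph{core} of the peak, has closure in $(0,1)$. In this closure $p'$ vanishes only at $\xb$, and
\begin{equation}
\delta^2(p')^2=(\phi(p)+O(1))\left(1-\frac{|p|}{P}\right)\geq\frac{\phi(p)}{2}\left(1-\frac{|p|}{P}\right).
\label{est:orbit}
\end{equation}
Moreover
\begin{equation}
|I|\simeq\frac{4\delta P}{\sqrt\Phi},\qquad
\int_I|p|\simeq\frac{8\delta P^2}{3\sqrt\Phi},\qquad
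\int_I\delta^2(p')^2\simeq\frac43W,\qquad
\int_I\phi(p)\simeq4W,
\label{est:core}
\end{equation}
and finally $s\geq c\,\omega^{5/2}$ and $|I|\leq Cs/L$.
\end{lemma}

\begin{proof}
By symmetry we assume that $p(\xb)>0$, and we work to the right of $\xb$. We have $p'(\xb)=0$ and $p''(\xb)\leq0$, even if $\xb$ is an endpoint. Hence $s\geq\phi'(P)\geq1/P$. It follows that $\xb\in(0,1)$, $P\geq c/\Sigma$ and $\Phi\geq3L$. By Lemma~\ref{lemma:flux},
\[
G:=sP=\Phi-E(\xb)\geq\Phi-C\geq2L ,
\]
and in particular $p''(\xb)<0$. Let $(\xb,x_2)$ be the maximal interval in which $p>0$ and $p'<0$. Since $p'(1)=0$, either $p(x_2)=0$ or $p'(x_2)=0$.

\subparagraph{\textmd{\textit{The first integral}}}

Multiplying (\ref{eq:EL}) by $p'$ and integrating, for $x\in[\xb,x_2]$ we get
\[
\delta^2(p')^2=(\phi(p)+G-\Phi)\left(1-\frac pP\right)-\frac pP(\Phi-\phi(p))+\int_{\xb}^x(s-\sigma)p'\,dy .
\]
The second term has modulus at most $2(p/P)\log(P/p)\leq2(1-p/P)$. The modulus of the integral is at most
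\[
B\int_{\xb}^x(y-\xb)|p'(y)|\,dy=B\int_{\xb}^x(p(y)-p(x))\,dy\leq20BK\left(1-\frac{p(x)}P\right).
\]
Indeed, if $p(x)\leq P/2$ the last inequality follows directly from (\ref{est:basic}), while otherwise (\ref{est:basic}) gives $x-\xb\leq20K/P$. Therefore
\begin{equation}
\delta^2(p')^2=\left(\phi(p)+G-\Phi+O(1)\right)\left(1-\frac pP\right)\qquad\text{in }[\xb,x_2].
\label{est:orbit-G}
\end{equation}

Since $G-\Phi\geq-C$, we can fix $p_0$ so that, when $p\geq p_0$, the first factor in the right-hand side is at most $2G$ and at least
\[
\frac{\phi(p)}2+(G-\Phi)_+\geq\frac{G\phi(p)}{2\Phi}.
\]
Thus $p(x_2)<p_0$, and $p(x_1)=p_0$ for some $x_1\in(\xb,x_2)$. We now use $p$ as the integration variable. The upper bound and (\ref{est:basic}) give $10K\geq\delta(2G)^{-1/2}\int_{p_0}^Pq\,dq$, while the lower bound and (\ref{est:time}) control $x_1-\xb$. We obtain
\begin{equation}
\delta P^2\leq C\sqrt G,\qquad\qquad x_1-\xb\leq\frac{C\delta P}{\sqrt G}\leq\frac CP\leq\frac{Cs}{L}.
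\label{est:width}
\end{equation}
Since $G\leq C\Sigma P$, the first inequality gives $P\leq\delta^{-2/3}$, and hence $\Phi\leq7L$.

\subparagraph{\textmd{\textit{The orbit does not overshoot}}}

We claim that $G-\Phi\leq C$. If $G-\Phi$ exceeds a suitable constant, then the first factor in (\ref{est:orbit-G}) is at least $2$ in the whole of $[\xb,x_2]$. In this case $p(x_2)=0$, $p'(x_2)<0$, and
\[
x_2-\xb\leq C/P+\delta p_0\leq Cs/L .
\]
Since $\sigma$ is $B$-Lipschitz and $\sigma(1)=0$, the interval $[x_2,x_2+s/(4B)]$ is contained in $(0,1)$, and there $\sigma\geq s/2$. In this interval $p$ stays nonpositive and $2\delta^2p''\leq-s/2$. After three integrations, (\ref{est:basic}) and (\ref{est:width}) give
\[
10K\geq\frac{cs^4}{\delta^2}=\frac{cG^4}{(\delta P^2)^2}\geq cG^3,
\]
which is false for small $\ep$. This proves the claim, and with it (\ref{est:peak}) and (\ref{est:orbit}).

\subparagraph{\textmd{\textit{The integrals}}}

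On each side of $\xb$ we use the variable $y=p/P$. By (\ref{est:orbit}) and (\ref{est:phi}), in the four integrals of (\ref{est:core}) we can replace $\phi(p)$ and $\phi(p)+O(1)$ by $\Phi$, with a relative error $O(1/L)$. The integrals over $(0,1)$ of $(1-y)^{-1/2}$, $y(1-y)^{-1/2}$ and $(1-y)^{1/2}$ are $2$, $4/3$ and $2/3$. This gives (\ref{est:core}). Finally
\begin{equation}
s^2\int_I|p|\simeq\frac83\,\delta\Phi^{3/2},\qquad\text{and}\qquad c\,\omega^5\leq\delta\Phi^{3/2}\leq C\omega^5 ,
\label{est:law}
\end{equation}
so that $s\geq c\,\omega^{5/2}$ by (\ref{est:basic}).
\end{proof}

\subsection{Separation of peaks}

Two nearby peaks feel almost the same flux, and hence have almost the same size. It is then convenient to merge them.

\begin{lemma}\label{lemma:separation}
There is a constant $\theta>0$ with the following property. Let $\xb\neq\xb_1$ be peaks, and let $I$ be the core of $\xb$. Let $m$ be such that $\int_I|p|\leq m$, and $|u-f|\leq m$ a.e.\ between the two peaks. Then
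\[
m\,|\xb-\xb_1|\geq\theta s .
\]
\end{lemma}

\begin{proof}
Assume that $p(\xb)>0$ and $m|\xb-\xb_1|<\theta s$, with $\theta$ small, and set $\vartheta:=\theta+1/L$. The subscript $1$ denotes the quantities associated with $\xb_1$.

We have $|\sigma(\xb_1)-s|\leq2\beta\theta s$. Thus $p(\xb_1)>0$ and $s_1=s(1+O(\theta))$. By (\ref{est:peak}) the ratio $P_1/P$ is bounded from above and from below, so that $\Phi_1=\Phi+O(1)$. Using (\ref{est:peak}) again, we get $P_1=P(1+O(\vartheta))$. Hence the quantities in (\ref{est:core}) are the same for the two disjoint cores $I$ and $I_1$, up to factors $1+O(\vartheta)$. In particular
\[
\mu:=\frac{\int_{I_1}(p-p_0)}{\int_I(p-p_0)}=1+O(\vartheta).
\]

Let $\widetilde u\in H^2((0,1))$ be the function with $\widetilde u(0)=u(0)$ whose derivative is $p+\mu(p-p_0)$ in $I$, $p_0$ in $I_1$, and $p$ elsewhere. In $I$ we have $\phi(\widetilde u')\leq\phi(p)+C$, and both cores have length $O(W/L)$. By (\ref{est:core}), the integral over $I\cup I_1$ of the first two terms of (\ref{defn:PMF}) equals $(32/3+O(\vartheta))W$ for $u$. For $\widetilde u$ it is at most
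\[
\left(4\cdot\frac43+4+O(\vartheta)\right)W=\left(\frac{28}3+O(\vartheta)\right)W .
\]

Set $j:=\int_Ip\leq\min\{m,10K\}$. The difference $\widetilde u-u$ is bounded by $2j$, and vanishes outside the convex hull of $I\cup I_1$. Thus the fidelity term increases at most by
\[
Cjm|\xb-\xb_1|+Cj(|I|+|I_1|)\leq C\vartheta sj\leq C\vartheta W .
\]
If $\theta$ and $\ep$ are small enough, this contradicts the minimality of $u$.
\end{proof}

The choice $m=10K$ is always admissible, and the distance of a peak from $\{0,1\}$ is at least $s/B$. We apply the lemma also with the two peaks exchanged, and we recall that $|I|\leq Cs/L$. We conclude that every core satisfies
\begin{equation}
\operatorname{dist}\left(I,\ \{0,1\}\cup\text{other cores}\right)\geq cs\geq c\,\omega^{5/2}.
\label{est:gap}
\end{equation}
Every component of $\{|p|>p_0\}$ contains a peak. Hence this set is a finite union of cores.

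\subsection{Behavior between the peaks}

\begin{lemma}\label{lemma:plateau}
Every transition consists of a core and of two adjacent intervals of length $O(\delta)$, in which $p$ is strictly monotone and $\delta|p'|\leq C$. At its endpoints $\delta^2(p')^2=\phi(1)+O(\Sigma)$. In the plateaus we have
\begin{equation}
p=\frac\sigma2+\iota\,(1+O(\Sigma))\,Q\left(\frac d\delta\right)+O(\omega^5),
\qquad
|p|+\delta|p'|\leq C\left(e^{d/\delta}+\Sigma\right).
\label{est:plateau}
\end{equation}
\end{lemma}

\begin{proof}
Let $[x_1,x_2]$ be a component of $\{|p|\leq p_0\}$. By symmetry it is enough to study its first half. By (\ref{est:gap}) we have $(x_2-x_1)/\delta\geq\ep^{-2}$, so that terms of size $\exp(-c(x_2-x_1)/\delta)$ are $O(\omega^5)$. In particular, near the midpoint it is irrelevant which transition is the nearest one.

\subparagraph{\textmd{\textit{Reduction to a first order equation}}}

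By (\ref{eq:EL}), the function $\xi:=\delta p'+\psi(p)$ solves
\[
\delta\xi'=\psi'(p)\,\xi-\sigma/2 .
\]
Here $\psi'(p)\geq c$, and $|\xi(x_2)|\leq C$ by (\ref{est:orbit}) or by the boundary condition. Integrating backward from $x_2$ we find that
\begin{equation}
\delta p'=-\psi(p)+O(\Sigma)\qquad\text{in the first three quarters of }[x_1,x_2].
\label{eq:first-order}
\end{equation}

Suppose that $x_1>0$ and, without loss of generality, that $p(x_1)=p_0$. By (\ref{eq:first-order}), $p$ decreases strictly to the value $1$, which it reaches at a point $b=x_1+O(\delta)$. In the rest of the first three quarters we have $|p|<1$ and, with $t:=(x-b)/\delta$,
\[
|p|\leq e^{-4t/5}+C\Sigma .
\]
This proves the statements about transitions.

\subparagraph{\textmd{\textit{Improvement of the error}}}

We set $r:=p-\sigma/2$ and $\widehat\xi:=\delta p'+\psi(r)$. Since $\phi''(q)=2+O(q^2)$ and $\delta\leq\Sigma^3=\omega^5$, for $t\geq0$ we get
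\begin{align*}
\delta\widehat\xi\,'&=\psi'(r)\,\widehat\xi+\frac12\left[\phi'(p)-\phi'(r)-\sigma\right]-\frac\delta2\,\psi'(r)\sigma'\\
&=\psi'(r)\,\widehat\xi+O\left(\Sigma e^{-8t/5}+\omega^5\right).
\end{align*}
We integrate backward from the end of the third quarter, and we obtain $\widehat\xi=O(\Sigma e^{-8t/5}+\omega^5)$ from $b$ to the midpoint. There the difference $\Delta(t):=r(b+\delta t)-Q(-t)$ satisfies
\[
\Delta'(t)=-k(t)\Delta(t)+O\left(\Sigma e^{-8t/5}+\omega^5\right),\qquad\Delta(0)=O(\Sigma),
\]
where $k(t)$ is the mean of $\psi'$ between $r$ and $Q(-t)$. Since $\psi'(q)=1+O(q^2)$, we have $k(t)=1+O(e^{-8t/5}+\Sigma^2)$. By variation of constants,
\[
|\Delta(t)|\leq C\Sigma e^{-(1-C\Sigma^2)t}+C\omega^5\leq C\Sigma e^{-t}+C\omega^5 ,
\]
where in the last step we distinguish $t\leq10L$ from $t>10L$. Together with (\ref{est:Q-}) and (\ref{eq:first-order}), this proves (\ref{est:plateau}).

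If $x_1=0$, then $p'(0)=0$ and (\ref{eq:first-order}) give $p=O(\Sigma)$ in the first three quarters. The same computation yields $\widehat\xi=O(\omega^5)$ in the first half. Therefore $\psi(r(0))=O(\omega^5)$ and $\delta r'=-\psi(r)+O(\omega^5)$. Hence $r=O(\omega^5)$, which is (\ref{est:plateau}) in this case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Let $(a,b)$ be a transition, say with $J>0$, and let $\xb$ be its peak. By Lemma~\ref{lemma:plateau}, the estimates (\ref{est:core}), (\ref{est:law}) and (\ref{est:gap}) remain true with transitions in place of cores. Thus
\begin{equation}
\ell\simeq\frac{4\delta P}{\sqrt\Phi},\qquad J\simeq\frac{8\delta P^2}{3\sqrt\Phi},\qquad s^2J\simeq\frac83\,\delta\Phi^{3/2},\qquad\ell\leq\frac{Cs}L .
\label{est:transition}
\end{equation}
Since $s\leq C\Sigma$, the third relation gives $J\geq c\,\omega^5/\Sigma^2=c\Sigma$. With Lemma~\ref{lemma:flux} and (\ref{est:gap}), this proves statement~(1). The second relation gives $\Phi=\lambda+O(1)$, and the last one gives $\sigma\simeq s$ in $[a,b]$. Statement~(2) follows.

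In the plateaus, (\ref{th:formula}) follows from (\ref{est:plateau}). It remains to prove that $p\simeq Q(d/\delta)$ in $(a,b)$. We start by showing that
\begin{equation}
\delta^2(p')^2\simeq\phi(p)\left(1-\frac pP\right)\qquad\text{in }[a,b].
\label{est:orbit-sharp}
\end{equation}
Where $p\geq\sqrt P$ we have $\phi(p)\geq\Phi/2$, and we use (\ref{est:orbit}). Where $p\leq\sqrt P$ we observe that $\delta^2(p')^2-\phi(p)$ is $O(\Sigma)$ at $a$ and $b$, and has derivative $-\sigma p'$. Hence it is $O(\Sigma+s\sqrt P)=O(\Sigma+L/\sqrt P)$, which is enough.

Now let $x\in[\xb,b]$, the other side being symmetric, and set $\rho:=\sqrt{1-p(x)/P}$. By (\ref{est:orbit-sharp}),
\[
\frac{b-x}{\delta}\simeq\int_1^{p(x)}\frac{dq}{\sqrt{\phi(q)(1-q/P)}}\simeq\frac{2}{1+\rho}\,Q^{-1}(p(x)).
\]
The second relation is immediate if $p(x)\leq\sqrt P$. Otherwise it follows from (\ref{est:time}), applied with $P$ and with $+\infty$. Since $p/(1+\rho)=P(1-\rho)$, from (\ref{est:time}), (\ref{est:phi}) and (\ref{est:transition}) we also get
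\begin{equation}
\frac{b-x}{\ell}=\frac{1-\rho}2\left(1+O\left(\frac{(1+\log(P/p))^2}{L}\right)\right)=\frac{1-\rho}{2}+O\left(\frac1L\right),
\label{est:position}
\end{equation}
where we used that $1-\rho\leq p/P$. Thus $(x-a)/\ell\simeq(1+\rho)/2$, and therefore $d(x)/\delta\simeq Q^{-1}(p(x))$. By (\ref{est:Q+}) this implies that $Q(d(x)/\delta)\simeq p(x)$.
\qed

\subsection{Proof of Theorem~\ref{thm:vertical}}

We assume that $J>0$, and we use the variable $t=(2x-a-b)/\ell$. By (\ref{est:position}),
\begin{equation}
t=\sgn(x-\xb)\sqrt{1-p/P}+O(1/L)\qquad\text{in }[a,b].
\label{est:t}
\end{equation}
By (\ref{est:orbit-sharp}) and (\ref{est:phi}), using $p/P$ as the integration variable, we also have
\begin{equation}
\int_{-1}^1\left(1+\log\frac Pp\right)^qdt\leq C_q\qquad\forall q\in[1,\infty).
\label{est:log}
\end{equation}

\paragraph{\textmd{\textit{Cubic profile}}}

We have $U''=\ell^2p'/(2J)\simeq3\delta p'/\sqrt\Phi$. For $|t|\leq1$, from (\ref{est:orbit-sharp}) and (\ref{est:t}) we get
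\[
U''(t)=-3t\sqrt{\phi(p)/\Phi}+O(1/L)=-3t+O\left(\frac{1+\log(P/p)}{L}\right).
\]
For small $\ep$, the points with $1\leq|t|\leq R$ lie in the two adjacent plateaus and are far from the other transitions, by (\ref{est:gap}) and $\ell\leq Cs/L$. Since $\ell/\delta\geq2/\ep$, at these points (\ref{est:plateau}) gives $|U''(t)|\leq C(e^{-(|t|-1)/\ep}+\Sigma)$. By (\ref{est:log}), we conclude that $U''-U_0''$ is $O(1/L)$ in $L^q((-R,R))$. Since $U(1)=1$ and $U'(1)=\ell/J=O(1/P)$, statement~(1) follows.

\paragraph{\textmd{\textit{Corners}}}

Since $\delta/\ell\to0$, formula (\ref{th:formula}) gives the convergence in statement~(3) locally uniformly. By (\ref{eq:EL}), the second derivatives converge locally uniformly to $\phi'(Q)/2=Q''$.

\paragraph{\textmd{\textit{Leading error}}}

Assume that $J\to0$. By Lemma~\ref{lemma:plateau} and (\ref{eq:E}), in $[a,b]$ we have $E=O(\Sigma+J)=o(1)$, and in particular $sP\doteq\Phi$. Since $\ell/s=O(J/L)$, we also have $\sigma\doteq s$ in $[a,b]$. Therefore $y(t):=p/P$ satisfies $y(\pm1)=1/P$ and
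\[
y''=\kappa\left[-2+\frac{2P\phi'(p)}{sP}+o(1/L)\right],\qquad\text{where}\quad\kappa:=\frac{s\ell^2}{16\delta^2P}\simeq1 .
\]

By (\ref{est:t}), the functions $(1-t^2)P\phi'(p)$ tend to $2$ at every $t\in(-1,1)$. Moreover $(1-t^2)\ell/4=d\leq C\delta p/\sqrt{\phi(p)}$ by (\ref{est:Q+}), so that they are bounded by $C\sqrt{\Phi/\phi(p)}$. By (\ref{est:phi}) and (\ref{est:log}) they are bounded in $L^2$, and hence they converge in $L^1$.

The Green function of the Dirichlet problem in $(-1,1)$ with pole at $t$ is bounded by $1-t^2$. Since $g''=4/(1-t^2)$ and $g(\pm1)=0$, we deduce that
\[
y(t)=\kappa\left[1-t^2+\frac{g(t)}\Phi\right]+o(1/L)\qquad\text{uniformly in }[-1,1].
\]
Now $\max y=1$, $g(0)=-4\log2$ and $\int_{-1}^1g=-4$, so that
\begin{equation}
\kappa\doteq1+\frac{4\log2}\Phi,\qquad\qquad\frac{2J}{P\ell}=\int_{-1}^1y\,dt\doteq\frac43\,\kappa\left(1-\frac3\Phi\right).
\label{est:kappa}
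\end{equation}
Since $U'=2y/\int_{-1}^1y$ and $\lambda/\Phi\to1$, statement~(2) follows.
\qed
\medskip

We record a consequence for later use.

\begin{lemma}[Two-term jump laws]\label{lemma:two-term}
Along any sequence of transitions with $\ep\to0^+$ and $J\to0^+$ we have $\sigma\doteq s$ in $[a,b]$, and
\begin{gather*}
s^2J\doteq\frac83\,\delta\Phi^{3/2}\left(1+\frac{6\log2-3}\Phi\right),\\
\int_a^b\delta^2(p')^2\doteq\frac{sJ}2\left(1-\frac3\Phi\right),\qquad\qquad
\int_a^b\phi(p)\doteq\frac{3sJ}{2}\left(1-\frac1\Phi\right).
\end{gather*}
\end{lemma}

\begin{proof}
The first formula follows from (\ref{est:kappa}), because $sP\doteq\Phi$ and $s\ell=4\delta\sqrt{\kappa sP}$. Multiplying (\ref{eq:EL}) by $p-1$, and using dominated convergence, we get
\[
2\int_a^b\delta^2(p')^2=\int_a^b(\sigma-\phi'(p))(p-1)\doteq sJ-(2+o(1))\ell .
\]
Since $\ell\simeq3sJ/(2\Phi)$, this is the second formula. For the third one we integrate $\phi(p)=\delta^2(p')^2+\sigma p+E$, and we recall that $E=o(1)$.
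\end{proof}

\subsection{Proof of Proposition~\ref{prop:optimal}}

In both cases $f(x)=h(x/\rho)^k$, with $\|f\|_{L^\infty}\leq1$, $\rho\leq1/2$ and $h\rho=A\Sigma$. In the first case $\rho=(A\Sigma)^{1/(k+1)}$, while in the second one $k=1$ and $\rho=1/2$. We have to find a transition with $|J|\leq Ch$ when $A$ is large.

By Lemma~\ref{lemma:flux}, the mean of $u-f$ on any interval of length $\rho/2$ is $O(h/A)$. By (\ref{est:plateau}), the oscillation of $u$ on a plateau is $O(\Sigma)=O(h/A)$. The means of $f$ on the two halves of $[0,\rho]$ differ by at least $h/(k+1)$. Hence some transition meets $[0,\rho]$ if $A$ is large. Its length is $O(\Sigma/L)$, so that it lies in $[0,3\rho/2]$. It is now enough to show that $|u|\leq(2^k+1)h$ in this interval.

We observe that $\sigma(x)\geq0$ implies $p(x)\geq-C\omega^5$, and similarly with opposite signs. This follows from (\ref{th:formula}), because $\sigma$ has the sign of $J$ within distance $c\,\omega^{5/2}$ from a transition.

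Assume that $u(x_1)>(2^k+1)h$ for some $x_1\leq3\rho/2$, and recall that $|f|\leq2^kh$ in $[0,2\rho]$. If $\sigma(x_1)\geq0$ we move to the right. As long as $u>2^kh$ the flux increases, and hence $p\geq-C\omega^5$. Thus $u-f\geq h/2$ in $[x_1,2\rho]$, which contradicts the bound on the means. If $\sigma(x_1)<0$ we move to the left, and in the same way we find that $\sigma(0)<0$, which is false. The lower bound for $u$ is symmetric.
\qed


\section{Horizontal regions -- Proof of Theorem~\ref{thm:horizontal}}\label{sec:horizontal}

We return to the setting of Section~\ref{sec:previous}. We write $u$ for $u_\ep$, and we set $z:=u-f$. Constants may now depend on $f$, on $x_0$, and on the family under consideration.

\subsection{Identification of the limit cubic}

Strict convergence alone does not exclude additional small transitions. The jump laws do.

\begin{lemma}\label{lemma:steps}
Consider a sequence along which $w_\ep$ converges as in Theorem~\ref{thm:A}. Fix $R>2H$ such that $\pm R$ are not jump points of the limit. For small $\ep$, the transitions that meet $[x_\ep-R\omega,x_\ep+R\omega]$ correspond one-to-one to the jump points in $(-R,R)$, and shrink to them in the variable $y$. Each of them satisfies
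\begin{equation}
J\sim2V\omega,\qquad\ell\sim2\Lambda\ep^2\omega,\qquad s\sim\frac23\beta MH^2\omega^2,\qquad\Phi=4L+\log\frac{3V}2+o(1).
\label{est:steps}
\end{equation}
\end{lemma}

\begin{proof}
All transitions have length $O(\Sigma/L)=o(\omega)$. Since $w_\ep$ is locally bounded, in the window we have $z=O(\omega)$ and $J=O(\omega)$. Hence $s\geq c\,\omega^2$ by (\ref{est:transition}). Lemma~\ref{lemma:separation} with $m=O(\omega)$ shows that the transitions are at mutual distance at least $c\,\omega$. By (\ref{est:plateau}), the total variation of $u$ in the rest of the window is $O(\delta+\Sigma\omega)=o(\omega)$.

It follows that each jump point is the limit of exactly one transition, for which $J\sim2V\omega$, and that any other transition has $J=o(\omega)$. For the transitions of the first kind, (\ref{est:transition}) gives
\[
\Phi\sim4L,\qquad P^2\sim\frac{3V}{2\ep^4},\qquad s\sim\frac{8\omega^2}{\sqrt{6V}} .
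\]
These imply (\ref{est:steps}), because $\beta MH^2\sqrt V=\sqrt{24}$ by (\ref{defn:HV}). Since $\sigma'=O(\omega)$, we deduce that $\sigma=O(\omega^2)$ in the whole window. A transition with $J=o(\omega)$ would have $s/\omega^2\to+\infty$, and therefore there is none.
\end{proof}

Now assume that $v_\ep\to S_{H,V}$. Since $w_\ep-v_\ep$ is constant, every limit point of $w_\ep$ has the same jump points as $S_{H,V}$. This forces $\tau_0=0$ in Theorem~\ref{thm:A}, so that $w_\ep\to S_{H,V}$.

The functions $Z_\ep(y):=\sigma(x_\ep+\omega y)/(2\omega^2)$ are locally equi-Lipschitz, and
\[
Z_\ep'(y)=\frac{\beta z(x_\ep+\omega y)}\omega\to\beta\left(S_{H,V}(y)-My\right)=Z'(y)\qquad\text{in }L^1\loc(\re).
\]
By Lemma~\ref{lemma:steps} we have $Z_\ep(H)\to\beta MH^2/3=Z(H)$. Hence $Z_\ep\to Z$ locally uniformly. Since $\min Z>0$ and all the transitions involved have $J>0$, statement~(2) follows from (\ref{th:formula}). The derivative of $v_\ep/\omega^2$ is $p(x_\ep+\omega y)/\omega^2$, so that we also obtain statement~(1) with convergence in $C^1\loc$.

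\paragraph{\textmd{\textit{Convergence of third derivatives}}}

The third derivative of $v_\ep/\omega^2$ is $p''(x_\ep+\omega y)$. We have to show that it tends to $-\beta M$ locally uniformly in $(-H,H)$.

Fix $H'\in(0,H)$ and set $x_\pm:=x_\ep\pm H'\omega$. Let $\Theta$ be the inverse of $\phi'$ near the origin, so that $\Theta'(0)=1/2$. In $[x_-,x_+]$ the functions $p$, $\sigma$, $\sigma'$ tend to zero uniformly, and $\sigma''=2\beta(p-f')$. Thus $(\Theta(\sigma))''\to-\beta M$ uniformly. We set $\eta:=\delta^{-2}(p-\Theta(\sigma))+\beta M$. By (\ref{eq:EL}) there is a function $k$, which tends to $1$ uniformly, such that
\[
p''=k\,(\eta-\beta M),\qquad\qquad\delta^2\eta''=p''-(\Theta(\sigma))''=k\eta+o(1).
\]
Since $|\eta(x_\pm)|\leq\delta^{-2}$, the comparison principle gives
\[
|\eta(x)|\leq o(1)+\delta^{-2}\left(e^{-(x-x_-)/(2\delta)}+e^{-(x_+-x)/(2\delta)}\right).
\]
Hence $p''(x_\ep+\omega y)\to-\beta M$ locally uniformly in $(-H',H')$. This completes the proof of statement~(1).

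\subsection{The first correction}

Theorem~\ref{thm:A} gives the height of the steps with no rate, while we need it with relative error $o(1/L)$. We show first that many consecutive steps are equal to this precision. Then we determine their common size by comparing $u$ with its dilations.

We translate the axes so that $x_\ep=0$ and $u(0)=f(0)=0$, and we work in the window $|x|\leq3L^4\omega$. Theorem~\ref{thm:A} and Lemma~\ref{lemma:steps} apply to every sequence of centers in this window. Therefore, uniformly in the window, $z=O(\omega)$, the plateaus have length $(2H+o(1))\omega$, and the transitions satisfy (\ref{est:steps}) and the conclusions of Lemma~\ref{lemma:two-term}. By H\"older continuity there is $\gamma\in(0,1)$ such that
\begin{equation}
f'(x)=M_\ep+O(\ep^\gamma),\qquad f(x)=M_\ep x+O(\ep^\gamma\omega)\qquad\text{in the window}.
\label{est:f}
\end{equation}

\paragraph{\textmd{\textit{The steps are equal}}}

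By (\ref{eq:E}) we have
\[
\left(E+M_\ep\sigma+\beta z^2\right)'=2\beta z\,(M_\ep-f')=O(\ep^\gamma\omega).
\]
We call a point \emph{flat} if its distance from the transitions is at least $10\delta L$. The origin is flat. By (\ref{est:plateau}), at flat points $p=O(\Sigma)$ and $E=O(\Sigma^2)$. Hence at all flat points of the window
\[
M_\ep\sigma+\beta z^2=M_\ep\sigma(0)+o(\omega^2/L).
\]

Given a transition $(a,b)$, we use this relation at $a^-:=a-10\delta L$ and $b^+:=b+10\delta L$. At both points $\sigma\doteq s$, so that $z(b^+)^2-z(a^-)^2=o(\omega^2/L)$. Since $z(b^+)-z(a^-)\doteq J$, we obtain
\begin{equation}
z(b^+)\doteq-z(a^-)\doteq\frac J2,\qquad\qquad\sigma(0)\doteq s+\frac{\beta J^2}{4M_\ep}.
\label{est:balance}
\end{equation}

By Lemma~\ref{lemma:two-term} and the expansion of $\Phi$ in (\ref{est:steps}), we have $s\doteq\Gamma_\ep J^{-1/2}$ with the same $\Gamma_\ep$ for all transitions of the window. When $J\sim2V\omega$, the derivative of the function $J\mapsto\Gamma_\ep J^{-1/2}+\beta J^2/(4M_\ep)$ is asymptotic to $\frac56\beta H\omega$. Thus (\ref{est:balance}) implies that all the heights $J$, and hence all the values $s$, agree up to factors $1+o(1/L)$. From now on $J$, $s$, $\Phi$ refer to one fixed transition.

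Let $e_1:=\delta^2(p')^2$, $e_2:=\phi(p)$, $e_3:=\beta z^2$ be the three energy densities. We call \emph{step} the interval between two consecutive points $b^+$. In the flat part of a step $z'\doteq-M_\ep$, while the rest has length $O(\ep^2\omega)$. By (\ref{est:balance}), the length of every step is $\doteq J/M_\ep$. By (\ref{est:plateau}), the integral of $e_1+e_2$ over a plateau is $O(\delta+\Sigma^2\omega)=o(\omega^3/L)$. With Lemma~\ref{lemma:two-term}, we conclude that over every step
\begin{equation}
\int e_1\doteq\frac{sJ}2\left(1-\frac3\Phi\right),\qquad
\int e_2\doteq\frac{3sJ}2\left(1-\frac1\Phi\right),\qquad
\int e_3\doteq\frac{\beta J^3}{12M_\ep}.
\label{est:step-energy}
\end{equation}
Let $\mu_i$ be the mean of $e_i$ over one fixed step, which is of order $\omega^2$. Then for every interval $I\subseteq[0,2L^4\omega]$ we have
\begin{equation}
\int_Ie_i=|I|\left(\mu_i+o(\omega^2/L)\right)+O(\omega^3),\qquad i=1,2,3 .
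\label{est:means}
\end{equation}

\paragraph{\textmd{\textit{Comparison with dilations}}}

We claim that $\mu_1\doteq\mu_3$. Let $\tau:=\pm L^{-2}$, $\nu:=1+\tau$, and $\widehat u(x):=\nu u(x/\nu)$. At the origin $\widehat u$ and $u$ have the same value and the same derivative. By (\ref{est:f}), in $[0,2L^4\omega]$ we have
\[
\widehat u(x)-f(x)=\nu z(x/\nu)+O(\ep^\gamma\omega).
\]
Transitions occupy a vanishing fraction of any interval of length $\omega$. Hence there is $X\in[L^4\omega,(L^4+1)\omega]$ with $|\widehat u'(X)|\leq1$ and $|u'(X+\ep^2\omega)|\leq1$.

We replace $u$ by $\widehat u$ in $[0,X]$, and in $[X,X+\ep^2\omega]$ by the cubic polynomial that makes both junctions of class $C^1$. This cubic differs from $f$ by $O(\omega)$, and its first two derivatives are $O(\ep^{-2})$ and $O(\ep^{-4}\omega^{-1})$. Its energy is therefore $O(\omega^3)$. The minimality of $u$ and a change of variable give
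\[
\int_0^X(e_1+e_2+e_3)\leq\int_0^{X/\nu}\left(\nu^{-1}e_1+\nu e_2+\nu^3e_3\right)+O(\omega^3).
\]
Since $\tau^2X=O(\omega)$, this can be written, with an oriented integral on the left, as
\[
\int_{X/\nu}^X(e_1+e_2+e_3)\leq\tau\int_0^{X/\nu}(-e_1+e_2+3e_3)+O(\omega^3).
\]
From (\ref{est:means}) we deduce that
\[
2\tau X(\mu_1-\mu_3)\leq|\tau|X\cdot o(\omega^2/L)+O(\omega^3).
\]
Since $|\tau|X\geq L^2\omega$ and $\tau$ can have either sign, the claim follows.

\paragraph{\textmd{\textit{Conclusion}}}

By (\ref{est:step-energy}), the claim says that $s(1-3/\Phi)\doteq\beta J^2/(6M_\ep)$. We combine this with Lemma~\ref{lemma:two-term}, the expansion of $\Phi$ in (\ref{est:steps}), and the identity $\delta^2L^3=\omega^{10}$. We obtain
\begin{align*}
s^5\doteq\frac{\beta\,(s^2J)^2}{6M_\ep}\left(1+\frac3\Phi\right)
&\doteq\frac{32\beta}{27M_\ep}\,\delta^2\Phi^3\left(1+\frac{12\log2-3}\Phi\right)\\
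&\doteq4^5\,\frac{2\beta}{27M_\ep}\,\omega^{10}\left(1+\frac{3\log(24V)-3}{4L}\right).
\end{align*}
Then (\ref{est:balance}) gives
\[
\frac{\sigma(0)}2\doteq\frac54\,s\left(1-\frac9{5\Phi}\right)\doteq\omega^2\zeta(M_\ep)\left(1+\frac{3\log(24V)-12}{20L}\right).
\]

Finally, for $y$ in a compact subset of $(-H,H)$ we have $z(\omega y)=-M_\ep\omega y+O(\ep^\gamma\omega)$. By (\ref{th:formula}),
\[
\frac{p(\omega y)}{\omega^2}=\frac{\sigma(0)}{2\omega^2}-\frac{\beta M_\ep}2\,y^2+O(\ep^\gamma).
\]
Since $v_\ep(0)=0$, this proves statement~(3).
\qed


\end{document}
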